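\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cL}{\mathcal{L}}

\title[Touch-down profile by the maximum principle]{Touch-down profile for a nonlocal MEMS model by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35K55, 35B40; Secondary: 35B44, 35B50.}
\keywords{Touch-down, quenching profile, nonlocal equation, pinching estimate}

\begin{document}

\begin{abstract}
We consider the MEMS equation
\[
\partial_t u=\Delta u+\frac{\lambda}{(1-u)^2\left(1+\gamma\int_\Omega\frac{dx}{1-u}\right)^2},\qquad 0\le u<1,
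\]
in a bounded $C^2$ domain of $\mathbb R^n$, with $\lambda,\gamma>0$. Duong and Zaag constructed a solution which touches down at a single prescribed point, and found its intermediate and final profiles. We give a short proof of their theorem, for general exponents and with a smaller error term. The Hessian of $(1-u)^3$ solves a Riccati-type equation in which the nonlocal term does not appear. The maximum principle pinches this Hessian between two explicit functions of $u$, and the profiles follow by integration. Neither similarity variables nor spectral analysis is needed.
\end{abstract}

\maketitle

\section{Introduction}

An electrostatic Micro-Electro Mechanical System (MEMS) contains an elastic membrane which a voltage pulls towards a rigid plate. When inertia is negligible and the device is in series with a capacitor, the deflection $u$ of the membrane solves
\begin{equation}\label{eq:u}
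\left\{\begin{aligned}
\partial_t u&=\Delta u+\frac{\lambda}{(1-u)^p\left(1+\gamma\int_\Omega\frac{dx}{1-u}\right)^q},&&x\in\Omega,\ t>0,\\
u&=0,&&x\in\partial\Omega,\ t>0,\\
u(x,0)&=u_0(x)\in[0,1),&&x\in\Omega,
\end{aligned}\right.
\end{equation}
with $p=q=2$ and $\lambda,\gamma>0$; see \cite{KS} for the modeling. We allow all exponents with
\begin{equation}\label{eq:pq}
p>0,\qquad q>0,\qquad n>\frac{2}{p+1},
\end{equation}
which includes $p=q=2$ in every dimension $n\ge1$.

Problem \eqref{eq:u} has a unique classical solution on a maximal interval $[0,T)$. If $T<\infty$, then $\limsup_{t\to T}\max u(\cdot,t)=1$, and one says that $u$ \emph{touches down}, or \emph{quenches}, at time $T$. A \emph{quenching point} is a limit of points $x_j$ such that $u(x_j,t_j)\to1$ for some $t_j\to T$.

Sufficient conditions for quenching were given by Guo, Hu and Wang \cite{GHW} and by Guo and Kavallaris \cite{GK}. For $\gamma=0$, the profile was found by Filippas and Guo \cite{FG} in one dimension, and Merle and Zaag \cite{MZ1} constructed solutions having this profile in any dimension. The nonlocal case is due to Duong and Zaag \cite{DZ}. The purpose of this paper is to give a simple proof of their result, in the following form.

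\begin{theorem}[Existence of a touch-down solution]\label{thm}
Let $\lambda,\gamma>0$, assume \eqref{eq:pq}, and let $\Omega\subset\mathbb R^n$ be a bounded $C^2$ domain containing the origin. There is $u_0\in C_c^\infty(\Omega)$, with $0\le u_0<1$, whose solution $u$ quenches at a time $T<e^{-e}$, at the origin only. Moreover, the following holds for some $\theta^*>0$ and $C>0$.
\begin{itemize}
\item[(i)] \emph{Intermediate profile.} For all $t\in[0,T)$,
\begin{equation}\label{eq:inter}
\left\|\frac{(T-t)^{\frac1{p+1}}}{1-u(\cdot,t)}-\theta^*\left(p+1+\frac{(p+1)^2}{4p}\frac{|\cdot|^2}{(T-t)|\ln(T-t)|}\right)^{-\frac1{p+1}}\right\|_{L^\infty(\Omega)}\le C\,\frac{\ln|\ln(T-t)|}{|\ln(T-t)|}.
\end{equation}
\item[(ii)] \emph{Final profile.} As $t\to T$, $u(\cdot,t)$ converges uniformly on $\bar\Omega$ to some $u^*\in C(\bar\Omega)\cap C^2(\Omega\setminus\{0\})$, and
\begin{equation}\label{eq:final}
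1-u^*(x)=\frac1{\theta^*}\left[\frac{(p+1)^2}{8p}\frac{|x|^2}{|\ln|x||}\right]^{\frac1{p+1}}\left(1+O\left(\frac{\ln|\ln|x||}{|\ln|x||}\right)\right)\quad\text{as }x\to0.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
For $p=q=2$ the exponent is $\frac13$, the coefficients are $\frac98$ and $\frac9{16}$, and we recover \cite[Theorem 1.1]{DZ}. There the error in (i) is $C|\ln(T-t)|^{-1/2}$, and (ii) is an equivalence without a rate. The general case \eqref{eq:pq} is stated in \cite{DZ} without a separate proof. We do not discuss the statements of \cite{DZ} on stability and on several quenching points.
\end{remark}

\begin{remark}
We have corrected three misprints in the statement of the arXiv version of \cite{DZ}. The factor $(T-t)|\ln(T-t)|$ in (i) carries no square root, as the proof given there shows. With $\theta^*$ normalized by (i), the constant in (ii) is $1/\theta^*$. Finally, $u^*$ is $C^2$ only away from the origin, where it has a cusp.
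\end{remark}

Let us compare the methods. The proof in \cite{DZ} follows Bricmont and Kupiainen \cite{BK} and Merle and Zaag \cite{MZ1,MZ2}. It linearizes around the profile in similarity variables, expands the error in Hermite polynomials, matches three regions of space, and controls $n+1$ unstable modes by a degree argument. Boughrara \cite{Bo} extends this scheme to critical exponents. Liao and Nguyen \cite{LN} combine spectral analysis with energy estimates to obtain a nonradial profile for $\gamma=0$.

Two simpler approaches are known for the semilinear heat equation. Souplet \cite{So}, refining the maximum principle argument of Friedman and McLeod \cite{FM}, obtains the sharp profile for radially decreasing solutions. Hou, Nguyen and Wang \cite{HNW} replace spectral analysis on $\mathbb R^n$ by dynamic rescaling and singularly weighted $H^k$ estimates, with $k=2n+10$.

Our proof is closest in spirit to \cite{So}, but it needs no symmetry, because the maximum principle is applied to a Hessian. The tool is Hamilton's maximum principle for symmetric tensors \cite{H1}. Pinching estimates that improve logarithmically near a singularity are familiar in the Ricci flow, from the Hamilton--Ivey estimate \cite{H2,Iv} and from the work of Angenent and Knopf on neckpinches \cite{AK}. It is also classical that a matrix Riccati equation governs the quadratic part of a solution near a blowup point; see Filippas and Liu \cite{FL}. What we add is a barrier (Lemma \ref{lem:pinch}) that makes this Riccati mechanism work pointwise, in a fixed ball and in the original variables. The only results used without proof are the local theory for \eqref{eq:u}, the linear parabolic estimates recalled in Appendix \ref{app}, and Brouwer's theorem.

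The paper is organized in three further sections. Section \ref{sec:setting} explains the idea and derives the equations. Section \ref{sec:proof} proves Theorem \ref{thm} from two propositions, which are established in Section \ref{sec:apriori}.

\section{Setting of the problem}\label{sec:setting}

\subsection{The main idea}
Set
\[
\beta=\frac1{p+1},\qquad \kappa=\frac p{p+1},\qquad \alpha_0=\frac{\lambda}{(1+\gamma|\Omega|)^q},\qquad c_0=\frac{2\kappa}{(p+1)\alpha_0}.
\]
We use the customary unknown that linearizes the underlying ODE, and three quantities derived from it:
\[
w=c_0(1-u)^{p+1},\qquad \ell=-\ln w,\qquad g=\frac{|\nabla w|^2}{w},\qquad H=D^2w.
\]
Then $w=c_0$ on $\partial\Omega$, and \eqref{eq:u} becomes
\begin{equation}\label{eq:w}
\partial_tw=\Delta w-\kappa g-2\kappa a(t),
\end{equation}
where
\begin{equation}\label{eq:a}
a(t)=\left(\frac{1+\gamma|\Omega|}{1+\gamma I(t)}\right)^q\in(0,1],\qquad I(t)=\int_\Omega\frac{dx}{1-u}=c_0^\beta\int_\Omega w^{-\beta}dx .
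\end{equation}

Differentiating \eqref{eq:w} twice in space removes the nonlocal term. It also removes the two instabilities of the problem, since a shift of the quenching time or of the quenching point changes $w$, to leading order, by an affine function. Formally, if $H$ and $g$ are small, then near a minimum of $w$ we have
\[
\partial_tw\approx-2\kappa a,\qquad w\,\partial_tH\approx-2\kappa H^2,\qquad\text{hence}\qquad \frac{dH^{-1}}{d\ell}\approx\frac1a\,\Id .
\]
So positive definite Hessians should be attracted to $(a/\ell)\Id$. In terms of $W=w\ell$, this says that $D^2W\approx a\,\Id$. We shall prove exactly this: $W$ stays uniformly convex in a fixed ball, and its Hessian tends to a multiple of the identity at the singularity.

\subsection{Formulation of the problem}
Introduce the operator and the matrix
\[
\cL=w(\partial_t-\Delta)+2\kappa\nabla w\cdot\nabla,\qquad M=H-\frac{\nabla w\otimes\nabla w}{w}.
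\]
Throughout, $e$ is a constant unit vector, a subscript $e$ denotes the derivative in that direction, and $|M|^2=\sum M_{ij}^2$.

\begin{lemma}[Evolution equations]\label{lem:id}
In $\Omega\times(0,T)$, for any $C^2$ function $\varphi$,
\begin{align}
\nabla w\cdot\nabla g&=2\,\frac{H\nabla w\cdot\nabla w}{w}-g^2,\label{eq:gradg}\\
\cL w_{ee}&=-2\kappa|Me|^2+\kappa g\,w_{ee},\label{eq:LH}\\
\cL g&=2\kappa a\,g+\kappa g^2-2|M|^2,\label{eq:Lg}\\
\cL\varphi(\ell)&=\big(2\kappa a-(1+\kappa)g\big)\varphi'(\ell)-g\,\varphi''(\ell).\label{eq:Lphi}
\end{align}
\end{lemma}

\begin{proof}
Differentiating $wg=|\nabla w|^2$ once and twice, we find
\begin{equation}\label{eq:gee}
w\nabla g=2H\nabla w-g\nabla w,\qquad wg_{ee}=2\nabla w\cdot\nabla w_{ee}+2|Me|^2-g\,w_{ee}.
\end{equation}
The first identity gives \eqref{eq:gradg}. The second gives \eqref{eq:LH}, because $(\partial_t-\Delta)w_{ee}=-\kappa g_{ee}$. Summing the second identity over an orthonormal basis and subtracting the result from $w\,\partial_tg=2\nabla w\cdot\nabla\partial_tw-g\,\partial_tw$, we get
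\[
w(\partial_t-\Delta)g=2\nabla w\cdot\nabla(\partial_t-\Delta)w-g(\partial_t-\Delta)w-2|M|^2 .
\]
With \eqref{eq:w}, this is \eqref{eq:Lg}. Finally, $\cL w=w(\kappa g-2\kappa a)$, so $\cL\ell=2\kappa a-(1+\kappa)g$. Since $w|\nabla\ell|^2=g$, the chain rule gives \eqref{eq:Lphi}.
\end{proof}

\section{The proof of the existence result, assuming the a priori estimates}\label{sec:proof}

The construction has three parameters: a small radius $\rho$, a number $m\in(0,\rho^2]$ which is chosen small once $\rho$ is fixed, and a center $\xi$ with $|\xi|\le\rho$. We assume that $B(0,3\rho)\subset\Omega$ and write
\[
B=B(\xi,\rho),\qquad B'=B(\xi,\rho/2).
\]
By \eqref{eq:pq}, we may fix $\delta\in(0,\frac14]$ and $\nu$, depending only on $n$ and $p$, such that
\[
\beta+\delta<\nu<\frac n2 .
\]

\subsection{Trapping set}

\begin{definition}\label{def:trap}
The solution is \emph{trapped at time $t$} if $a(t)\ge\frac78$ and, on $\bar B\times\{t\}$,
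\[
w\le\rho^2,\qquad \ell g\le5,\qquad \tfrac12\Id\le\ell H\le2\,\Id .
\]
\end{definition}

The first inequality means that $\ell\ge2|\ln\rho|$, so $\ell$ is as large as we wish on $\bar B$. Note that neither the quenching time nor the quenching point enters the definition.

\subsection{Initial data}
Let $h(r)=r/(2|\ln r|)$, an increasing function on $(0,1)$, and let $\omega=h(\rho^2/4)$. Fix $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ near $\bar B(0,1)$. For $\rho$ so small that $h(5\rho^2)<c_0$, we take
\begin{equation}\label{eq:data}
u_0(x)=\chi\Big(\frac{x-\xi}{\rho}\Big)\left[1-\Big(\frac{h(m+|x-\xi|^2)}{c_0}\Big)^\beta\right].
\end{equation}
Then $u_0\in C_c^\infty(\Omega)$ and $0\le u_0<1$.

\begin{lemma}[Properties of the initial data]\label{lem:data}
At $t=0$, the following holds as $\rho\to0$, uniformly in $m$ and $\xi$:
\[
w<\rho^2,\quad \ell H=\Id+o(1),\quad \ell g\le2+o(1)\quad\text{on }\bar B,\qquad\text{and}\qquad I(0)=|\Omega|+o(1).
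\]
On $\bar\Omega\setminus B'$ we have $w(\cdot,0)\ge\omega$, and $u_0$ is bounded in $C^3$ independently of $m$ and $\xi$.
\end{lemma}

\begin{proof}
On $\bar B$ we have $w=h(r)$, where $r=m+|x-\xi|^2\le2\rho^2$. With $L=|\ln r|$,
\[
\ell=L+\ln(2L),\qquad h'(r)=\frac1{2L}+\frac1{2L^2},\qquad rh''(r)=O(L^{-2}).
\]
The estimates on $\bar B$ follow, since $H=2h'\Id+4h''(x-\xi)\otimes(x-\xi)$ and $g\le4r(h')^2/h=8L(h')^2$.

Next, $w\ge h(|x-\xi|^2)$ on $B(\xi,2\rho)$ and $w=c_0$ elsewhere. This gives the lower bound $\omega$. It also gives
\[
0\le I(0)-|\Omega|\le c_0^\beta\int_{|x|<2\rho}h(|x|^2)^{-\beta}dx,
\]
which tends to $0$ because $2\beta<n$. The $C^3$ bound holds because $r\ge\rho^2/4$ outside $B'$.
\end{proof}

\subsection{Existence of a trapped solution}
The next two propositions are proved in Section \ref{sec:apriori}. Recall that $W=w\ell$.

\begin{proposition}[The solution stays trapped]\label{prop:trap}
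One can fix $\rho$, and then $m$, so that for every $|\xi|\le\rho$ the solution with initial data \eqref{eq:data} has $T<e^{-e}$ and is trapped at all times $t\in[0,T)$. Moreover, at all these times,
\begin{align}
-3\kappa\le\partial_tw&\le-\kappa&&\text{on }\bar B,\label{eq:wt}\\
w&\ge\omega/2&&\text{on }\bar\Omega\setminus B',\label{eq:out}\\
\tfrac14\Id\le D^2W&\le3\,\Id&&\text{on }\bar B.\label{eq:convex}
\end{align}
\end{proposition}

\begin{proposition}[Sharp pinching]\label{prop:sharp}
For each of these solutions, $a(t)$ has a limit $a_*\in[\frac78,1]$ as $t\to T$. On $\bar B\times[0,T)$,
\begin{equation}\label{eq:sharp}
\partial_tw=-2\kappa a_*+O\Big(\frac1\ell\Big),\qquad D^2W=a_*\Id+O\Big(\frac{\ln\ell}{\ell}\Big).
\end{equation}
\end{proposition}

\subsection{The conclusion of Theorem \ref{thm}}
Fix $\rho$ and $m$ as in Proposition \ref{prop:trap}.

\smallskip
\emph{Step 1: There is exactly one quenching point.}
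As $t\to T$, $w$ converges uniformly on $\bar B$ by \eqref{eq:wt}, and on $\bar\Omega\setminus B$ by \eqref{eq:out} and Lemma \ref{lem:reg}. Call the limit $w^*\in C(\bar\Omega)$, and put $u^*=1-(w^*/c_0)^\beta$. Then $u\to u^*$ uniformly, and the quenching points are the zeros of $w^*$. Since $T<\infty$, there is a zero $x_*$, and it lies in $B'$ by \eqref{eq:out}.

By \eqref{eq:convex}, $W$ converges in $C^1(\bar B)$ to $W^*=w^*|\ln w^*|$, and $\nabla W^*$ is Lipschitz. At the interior minimum $x_*$, both $W^*$ and $\nabla W^*$ vanish. Hence \eqref{eq:convex} yields
\begin{equation}\label{eq:quad}
\tfrac18|x-x_*|^2\le W^*(x)\le\tfrac32|x-x_*|^2\qquad\text{on }\bar B.
\end{equation}
Thus $x_*$ is the only quenching point. Since $w\ge w^*$ on $\bar B$, Lemma \ref{lem:reg} also shows that $w\to w^*$ in $C^2_{\rm loc}(\Omega\setminus\{x_*\})$. In particular, $u^*\in C^2(\Omega\setminus\{x_*\})$.

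\smallskip
\emph{Step 2: Moving the quenching point to the origin.}
We first check that $x_*$ depends continuously on $\xi$. Let $\xi_j\to\xi$, and mark the corresponding objects with the index $j$. Fix $t<T$. By Lemma \ref{lem:cauchy}, $T_j>t$ for large $j$, and $w_j(\cdot,t)\to w(\cdot,t)$ uniformly. For large $j$ we also have $x_*\in B_j$. As $W_j$ decreases in time on $B_j$, \eqref{eq:quad} gives
\[
\tfrac18|x_*-x_{*,j}|^2\le W_j^*(x_*)\le W_j(x_*,t)\longrightarrow W(x_*,t)\qquad(j\to\infty).
\]
The last quantity tends to $0$ as $t\to T$, so $x_{*,j}\to x_*$.

Since $x_*\in B'$, the continuous map $\xi\mapsto\xi-x_*(\xi)$ sends $\bar B(0,\rho)$ into itself. By Brouwer's theorem it has a fixed point. From now on $\xi$ is this point, so that $x_*=0$.

\smallskip
\emph{Step 3: The final profile.}
Let $\ell^*=-\ln w^*$ and $\varepsilon(x)=\ln|\ln|x||\,/\,|\ln|x||$. Taking logarithms in \eqref{eq:quad} gives $\ell^*-\ln\ell^*=2|\ln|x||+O(1)$. Hence
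\[
\ell^*=2|\ln|x||\,\big(1+O(\varepsilon(x))\big)\qquad\text{as }x\to0 .
\]
Letting $t\to T$ in \eqref{eq:sharp}, we get $D^2W^*=a_*\Id+O(\varepsilon(x))$ for small $x\neq0$. We integrate twice along the segment $[0,x]$, on which $\varepsilon\le\varepsilon(x)$, and obtain $W^*=\frac12a_*|x|^2(1+O(\varepsilon(x)))$. Dividing by $\ell^*$,
\begin{equation}\label{eq:wstar}
w^*(x)=\frac{a_*|x|^2}{4|\ln|x||}\big(1+O(\varepsilon(x))\big).
\end{equation}
This is \eqref{eq:final}, with $\theta^*=(\alpha_0a_*)^{-\beta}$.

\smallskip
\emph{Step 4: The intermediate profile.}
Put
\[
\tau=T-t,\qquad L=|\ln\tau|,\qquad P=a_*\Big(2\kappa\tau+\frac{|x|^2}{2L}\Big).
\]
The function inside the norm in \eqref{eq:inter} equals $c_0^\beta\big[(\tau/w)^\beta-(\tau/P)^\beta\big]$. Both $\tau/w$ and $\tau/P$ are bounded, by \eqref{eq:wt} and \eqref{eq:out}. So we may assume that $\tau$ is small.

Suppose first that $|x|^2\ge\tau L^{p+2}$. Then $P\ge c\tau L^{p+1}$ for some $c>0$. The same bound holds for $w$. Outside $B$ this follows from \eqref{eq:out}. In $B$ it follows from $w\ge w^*\ge c|x|^2/|\ln|x||$ and $2|\ln|x||\le L$. Thus $(\tau/w)^\beta$ and $(\tau/P)^\beta$ are both $O(1/L)$.

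Suppose now that $|x|^2\le\tau L^{p+2}$. Then $x\in B$ and $w\le w^*+3\kappa\tau\le C\tau L^{p+2}$. So $\ell\ge L/2$ at the point $x$ during the whole interval $[t,T)$. Integrating the first estimate in \eqref{eq:sharp} over this interval gives
\[
w(x,t)=w^*(x)+2\kappa a_*\tau+O(\tau/L).
\]
If $|x|^2\le\tau$, then $w^*(x)$ and $|x|^2/L$ are both $O(\tau/L)$. If $|x|^2\ge\tau$, then $2|\ln|x||=L+O(\ln L)$, and \eqref{eq:wstar} gives $w^*(x)=\frac{a_*|x|^2}{2L}(1+O(\frac{\ln L}L))$. In both cases $w=P\,(1+O(\frac{\ln L}{L}))$. This proves \eqref{eq:inter} and completes the proof of Theorem \ref{thm}. \qed

\section{A priori estimates}\label{sec:apriori}

\subsection{A pinching lemma}
Both propositions rest on the following comparison result. The \emph{parabolic boundary} of a compact set $D\subset\Omega\times[0,T)$ consists of those $(x,t)\in D$ for which no cylinder $B(x,r)\times(t-r,t]$ is contained in $D$.

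\begin{lemma}\label{lem:pinch}
There are $K,A>0$, depending only on $n$ and $p$, with the following property. Let $D\subset\Omega\times[0,T)$ be compact, and suppose that on $D$
\[
a\ge\tfrac78,\qquad \ell\ge1,\qquad \ell g\le5,\qquad -2\,\Id\le\ell H\le2\,\Id .
\]
Let $\sigma\in\{1,-1\}$, and let $\psi=\psi(\ell)$ be a $C^2$ function such that, on $D$,
\begin{equation}\label{eq:psi}
\frac\ell2\le\psi\le2\ell,\qquad|\psi'|\le2,\qquad|\psi''|\le\frac2\ell,\qquad \sigma(1-a\psi')\ge\frac A\ell .
\end{equation}
If the inequality
\begin{equation}\label{eq:barrier}
\sigma\Big(w_{ee}-\frac1{\psi(\ell)}\Big)<K\frac g\ell\qquad\text{for all unit vectors }e
\end{equation}
holds on the parabolic boundary of $D$, then it holds on all of $D$.
\end{lemma}

\begin{proof}
Let $\varphi=1/\psi$ and $Z(x,t,e)=\sigma(w_{ee}-\varphi(\ell))-Kg/\ell$. Suppose that \eqref{eq:barrier} fails somewhere in $D$. At the first time when it fails, choose $(x,e)$ maximizing $Z$. This point is not on the parabolic boundary, so there
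\[
Z=0,\qquad\nabla Z=0,\qquad\Delta Z\le0,\qquad\partial_tZ\ge0,\qquad\text{and therefore}\qquad\cL Z\ge0 .
\]
Moreover $He=w_{ee}e$, because $e$ is an extremum of the quadratic form $H$ on the unit sphere.

We compute $\cL Z$ at this point. The constants in $O(\cdot)$ depend only on $n$ and $p$. By \eqref{eq:psi}, $\varphi^{(k)}=O(\ell^{-1-k})$ for $k=0,1,2$.

Since $Me=w_{ee}e-w_e\nabla w/w$ and $|w_e\nabla w/w|\le g$, we have $|Me|^2=w_{ee}^2+O(g/\ell)$. Since $Z=0$, we have $w_{ee}-\varphi=O(K\ell^{-2})$, and so $w_{ee}^2=\varphi^2+O(K\ell^{-3})$. Thus \eqref{eq:LH} and \eqref{eq:Lphi} give
\[
\cL w_{ee}=-2\kappa\varphi^2+O(g/\ell)+O(K\ell^{-3}),\qquad \cL\varphi(\ell)=2\kappa a\varphi'+O(\ell^{-3}).
\]
The error $O(g/\ell)$ is as large as the main terms, and the role of $Kg/\ell$ is to absorb it. Indeed, by Lemma \ref{lem:id} we have $\cL g=2\kappa ag+O(\ell^{-2})$, $\cL(1/\ell)=O(\ell^{-2})$ and $\nabla w\cdot\nabla g=O(\ell^{-2})$. Hence
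\[
\cL\Big(\frac g\ell\Big)=\frac{\cL g}{\ell}+g\,\cL\Big(\frac1\ell\Big)-\frac{2\nabla w\cdot\nabla g}{\ell^2}=2\kappa a\,\frac g\ell+O(\ell^{-3}).
\]
Finally, $\sigma(\varphi^2+a\varphi')=\sigma(1-a\psi')/\psi^2\ge A/(4\ell^3)$, and $2a\ge1$. Collecting terms, we find $C_1=C_1(n,p)$ such that
\[
\cL Z\le(C_1-\kappa K)\frac g\ell+\Big(C_1(1+K)-\frac{\kappa A}2\Big)\frac1{\ell^3}.
\]
With $K=C_1/\kappa$ and $A=4C_1(1+K)/\kappa$, this gives $\cL Z<0$, a contradiction.
\end{proof}

\subsection{The proof of Proposition \ref{prop:trap}}
By Lemma \ref{lem:data}, if $\rho$ is small, the solution is trapped at $t=0$ with strict inequalities. Assume that it is trapped on $[0,t_1]$, where $0<t_1<T$. We show that all the inequalities of Definition \ref{def:trap} are then strict on $[0,t_1]$. The smallness conditions on $\rho$ below are independent of $m$, and no condition depends on $\xi$ or $t_1$.

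\smallskip
\emph{Step 1: Monotonicity.}
On $\bar B$, equation \eqref{eq:w} gives
\begin{equation}\label{eq:wta}
|\partial_tw+2\kappa a|\le\frac{2n+5}{\ell}.
\end{equation}
For small $\rho$ this implies \eqref{eq:wt}. Hence $w\le w(\cdot,0)<\rho^2$ on $\bar B$. Since $w(\xi,0)=h(m)$ and $w>0$, we also get
\begin{equation}\label{eq:time}
t_1\le h(m)/\kappa ,
\end{equation}
which is less than $e^{-e}$ for small $m$.

\smallskip
\emph{Step 2: The regular region.}
Consider $w+3\kappa t$ on $(\bar\Omega\setminus B')\times[0,t_1]$. It is at least $\omega$ at $t=0$ and on $\partial\Omega$, and also on $\partial B'$ by \eqref{eq:wt}. It cannot attain its minimum anywhere else, since at such a point \eqref{eq:w} would give $\partial_t(w+3\kappa t)\ge\kappa>0$. So $w\ge\omega-3h(m)$, and \eqref{eq:out} holds for small $m$.

We can therefore apply Lemma \ref{lem:reg}, with $r=\rho/4$, at every point of $\bar\Omega\setminus B$. It shows that $u$ on $\bar\Omega\setminus B$, and $\nabla u$ and $D^2u$ on $\partial B$, differ from their initial values by at most $C_\rho t_1^{1/4}$. Here $C_\rho$ does not depend on $m$ or $\xi$. By \eqref{eq:time} and Lemma \ref{lem:data}, taking $\rho$ small and then $m$ small, we obtain
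\begin{equation}\label{eq:bdry}
\tfrac9{10}\Id\le\ell H\le\tfrac{11}{10}\Id,\qquad \ell g\le3\qquad\text{on }(\bar B\times\{0\})\cup(\partial B\times[0,t_1]).
\end{equation}

\smallskip
\emph{Step 3: The gradient.}
As in Glaeser's inequality \cite{Gl}, the upper bound on the Hessian controls the gradient. Fix $t\le t_1$. If $\ell g$ has a positive maximum at an interior point of $B$, then at that point \eqref{eq:gradg} gives
\[
0=\nabla w\cdot\nabla(\ell g)=2\ell\,\frac{H\nabla w\cdot\nabla w}{w}-\ell g^2-g^2\le g\,(4-\ell g).
\]
Together with \eqref{eq:bdry}, this shows that $\ell g\le4$ on $\bar B$.

\smallskip
\emph{Step 4: The Hessian.}
We apply Lemma \ref{lem:pinch} on $D=\bar B\times[0,t_1]$, with $\psi=(1-\frac\sigma4)\ell$ and both signs $\sigma$. Since $\frac78\le a\le1$, we have $\sigma(1-a\psi')\ge\frac3{32}$, so \eqref{eq:psi} holds for small $\rho$. On the parabolic boundary, \eqref{eq:barrier} follows from \eqref{eq:bdry}. Therefore
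\begin{equation}\label{eq:rough}
\tfrac45-Kg<\ell\,w_{ee}<\tfrac43+Kg\qquad\text{on }\bar B\times[0,t_1].
\end{equation}
For small $\rho$ we have $Kg\le5K/\ell\le\frac15$, and so $\frac12\Id<\ell H<2\,\Id$.

\smallskip
\emph{Step 5: The nonlocal term.}
On $\bar B$,
\begin{equation}\label{eq:D2W}
D^2W=\ell H-H-\frac{\nabla w\otimes\nabla w}{w}=\ell H+O\Big(\frac1\ell\Big),
\end{equation}
which gives \eqref{eq:convex} for small $\rho$. Let $x(t)$ minimize $W(\cdot,t)$ over $\bar B$. By convexity, $W(x,t)\ge\frac18|x-x(t)|^2$ on $\bar B$. Since $\beta+\delta<\nu$, we have $w^{-\beta-\delta}\le CW^{-\nu}$, and therefore
\begin{equation}\label{eq:int}
\int_Bw^{-\beta}dx\le\int_Bw^{-\beta-\delta}dx\le C\int_{|z|<2\rho}|z|^{-2\nu}dz\le C\rho^{n-2\nu},
\end{equation}
with $C=C(n,p)$. Using Step 2 outside $B$, we get
\[
I(t)\le I(0)+Cc_0^\beta\rho^{n-2\nu}+C_\rho t_1^{1/4}.
\]
By Lemma \ref{lem:data} and \eqref{eq:time}, the right-hand side is as close to $|\Omega|$ as we wish if we take $\rho$ small and then $m$ small. Hence $a(t)>\frac78$, by \eqref{eq:a}.

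\smallskip
All the inequalities are strict, so by continuity the solution is trapped on the whole of $[0,T)$. The estimates of Steps 1--5 then hold for every $t_1<T$. In particular, $T\le h(m)/\kappa<e^{-e}$. \qed

\subsection{The proof of Proposition \ref{prop:sharp}}
Constants may now depend on the solution.

\smallskip
\emph{Step 1: Convergence of the nonlocal term.}
By \eqref{eq:wt}, $w\ge\kappa(T-t)$ on $\bar B$. With \eqref{eq:int}, this gives
\[
\Big|\frac d{dt}\int_Bw^{-\beta}dx\Big|\le C\int_Bw^{-\beta-1}dx\le C(T-t)^{\delta-1}\int_Bw^{-\beta-\delta}dx\le C(T-t)^{\delta-1}.
\]
The integral of $w^{-\beta}$ over $\Omega\setminus B$ is $\frac14$-H\"older continuous on $[0,T)$, by \eqref{eq:out} and Lemma \ref{lem:reg}. So $a(t)$ has a limit $a_*\in[\frac78,1]$, and
\begin{equation}\label{eq:astar}
|a(t)-a_*|\le C(T-t)^\delta\le Cw^\delta\le\frac{C_2}\ell\qquad\text{on }\bar B\times[0,T).
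\end{equation}
Together with \eqref{eq:wta}, this proves the first estimate in \eqref{eq:sharp}.

\smallskip
\emph{Step 2: Sharp barriers.}
By \eqref{eq:out}, $\ell$ is bounded on $(\bar B\times\{0\})\cup(\partial B\times[0,T))$. Let $\ell_1\ge3$ exceed this bound. For $\ell\ge\ell_1$, put
\[
\psi_\sigma(\ell)=\frac{\ell-\sigma b\ln\ell}{a_*},\qquad\text{where}\quad b=\frac{\ell_1}{2\ln\ell_1}.
\]
Since $b\le b\ln\ell\le\ell/2$, the first three conditions in \eqref{eq:psi} hold. By \eqref{eq:astar},
\[
\sigma(1-a\psi_\sigma')=\sigma\,\frac{a_*-a}{a_*}+\frac a{a_*}\,\frac b\ell\ge\frac{\frac78b-\frac87C_2}{\ell},
\]
so the fourth condition holds if $\ell_1$ is large enough.

For $t_1<T$, let $D=\{(x,t)\in\bar B\times[0,t_1]:\ell\ge\ell_1\}$. Its parabolic boundary lies in $\{\ell=\ell_1\}$. There \eqref{eq:barrier} follows from \eqref{eq:rough}, because
\[
\psi_{1}(\ell_1)=\frac{\ell_1}{2a_*}<\frac34\ell_1,\qquad\psi_{-1}(\ell_1)=\frac{3\ell_1}{2a_*}>\frac54\ell_1 .
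\]
Lemma \ref{lem:pinch} now shows that, at every point of $\bar B\times[0,T)$ where $\ell\ge\ell_1$,
\[
\frac{a_*}{\ell+b\ln\ell}-\frac{5K}{\ell^2}<w_{ee}<\frac{a_*}{\ell-b\ln\ell}+\frac{5K}{\ell^2}.
\]
Thus $\ell H=a_*\Id+O(\ln\ell/\ell)$ at these points. Where $\ell\le\ell_1$, the same estimate holds simply because $\ell H$ is bounded. By \eqref{eq:D2W}, this is the second estimate in \eqref{eq:sharp}. \qed

\appendix

\section{Standard parabolic facts}\label{app}

The right-hand side of \eqref{eq:u} is Lipschitz for the sup norm on each set $\{0\le u\le1-c\}$ with $c>0$. The usual contraction argument and interior regularity therefore give the following statement; see \cite[Proposition 1.2.2]{KS} for the MEMS case.

\begin{lemma}[Cauchy problem]\label{lem:cauchy}
Let $u_0\in C_c^\infty(\Omega)$ with $0\le u_0<1$. Problem \eqref{eq:u} has a unique maximal classical solution $u\in C(\bar\Omega\times[0,T))$ with $0\le u<1$. For every $k$, the functions $D_x^ku$ and $\partial_tD_x^ku$ are continuous on $\Omega\times[0,T)$. If $T<\infty$, then $\limsup_{t\to T}\max u(\cdot,t)=1$. If such data $u_{0,j}$ converge uniformly to $u_0$ and $t<T$, then $T_j>t$ for large $j$, and $u_j\to u$ uniformly on $\bar\Omega\times[0,t]$.
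\end{lemma}

\begin{lemma}[Regularity away from touch-down]\label{lem:reg}
Let $x_0\in\bar\Omega$, $r>0$, $U=\Omega\cap B(x_0,2r)$ and $t_1\le\min(T,1)$. Suppose that $u\le1-c$ on $U\times[0,t_1)$ for some $c>0$. Then
\[
|u(x,t)-u(x',t')|\le C\big(|x-x'|^{1/2}+|t-t'|^{1/4}\big)\qquad\text{on }(\bar\Omega\cap B(x_0,r))\times[0,t_1).
\]
If $B(x_0,2r)\subset\Omega$, the same estimate holds for $\nabla u$ and $D^2u$. The constant $C$ depends only on $n,p,\lambda,\Omega,r,c$ and a bound for $\|u_0\|_{C^3(U)}$.
\end{lemma}

\begin{proof}
Extend $z=u-u_0$ by zero for $t<0$. In $U$, the function $z$ is bounded, it vanishes on $\partial\Omega$, and it solves the heat equation with the bounded source $\big(\Delta u_0+\alpha_0a(t)(1-u)^{-p}\big)\mathbf 1_{t>0}$. The local $L^k$ estimates, in the interior and at a $C^2$ boundary, bound $z$ in $W^{2,1}_k$ on smaller cylinders for every $k<\infty$ \cite[Chapter IV, \S\S9--10]{LSU}. For large $k$, the parabolic Sobolev embedding \cite[Chapter II, Lemma 3.3]{LSU} gives the H\"older bound for $z$ and $\nabla z$. In the interior, $\partial_iz$ then solves the heat equation with the bounded source $\big(\Delta\partial_iu_0+p\alpha_0a(t)(1-u)^{-p-1}\partial_iu\big)\mathbf 1_{t>0}$. The same argument gives the bound for $D^2z$.
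\end{proof}

\end{document}
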